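\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\Cmf}{\mathfrak{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hd}{\mathrm{Hd}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\vp}{\varphi}

\title[Degeneration along Goldman sequences]{A short proof of the degeneration theorem for Goldman sequences of convex $\RP$ structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact orientable surface with a pants decomposition. Zhang proved that if the internal Goldman parameters of a convex real projective structure on $M$ diverge in every pair of pants, while the lengths of the pants curves stay between two positive constants, then all other closed geodesics become long and the topological entropy tends to zero. We give a short proof in which every distance estimate comes from a ratio of two linear forms. It yields explicit bounds that do not depend on the topology of $M$.
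\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact orientable surface with $\chi(M)<0$, possibly with boundary, and let $\Cmf(M)$ be the space of marked convex $\RP$ structures on it. Given a pants decomposition $\Pc$, Goldman \cite{Go} constructed coordinates that identify $\Cmf(M)$ with a cell of dimension $-8\chi(M)$. Some of them record the eigenvalues of the holonomy along the curves of $\Pc$, and others record how the pants are glued. This leaves two \emph{internal parameters} for each pair of pants, which have no counterpart in hyperbolic geometry.

In a \emph{Goldman sequence}, the internal parameters of every pair of pants go to infinity, while the lengths of the curves of $\Pc$ stay between two positive constants. The gluing is unrestricted. Our purpose is to give a simpler proof of the main theorem of \cite{Zh1}.

\begin{thm*}[Zhang]
Along any Goldman sequence in $\Cmf(M)$,
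\begin{enumerate}[(1)]
\item the least Hilbert length of an essential closed curve, other than those homotopic to multiples of curves of $\Pc$, tends to $\infty$;
\item the topological entropy of the geodesic flow tends to $0$.
\end{enumerate}
\end{thm*}

The terms are defined in Section \ref{sec:prelim}. The precise statement is Theorem \ref{thm:main}, and we deduce it from a quantitative version, Theorem \ref{thm:quant}.

For closed surfaces, Crampon \cite{Cr} showed that the entropy is at most $1$, and Nie \cite{Ni1} found the first sequences along which it tends to $0$. Zhang's proof of the theorem above cuts a closed geodesic into segments that wind around pants curves and segments that cross between them. He later extended the method to Hitchin representations \cite{Zh2}, and Martone--Zhang \cite{MZ} proved a systolic inequality for geodesic currents that relates conclusions of type (1) and (2) in great generality. These three papers are the closest to ours; we do not treat the wider settings of the last two. Nie \cite{Ni2} gave a short proof that the entropy tends to $0$ when the cubic differential diverges over a fixed Riemann surface, but this does not cover Goldman sequences (see Remark 3.8 of Tholozan \cite{Th}). On a pair of pants, Camacho-Cadena \cite{CC} proved that the trace of a figure eight curve is proper when the boundary holonomy is fixed, and Lejtreger--Lema \cite{LL} found entropy asymptotics for families whose boundary curves become long.

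We now describe the proof. From \cite{Zh1} we keep the spiralling ideal triangulation, the crossing triples, the symmetric parameter $r$, and the plan of estimating crossing and winding separately. As in \cite{Zh2}, we use a coding that determines the geodesic. Our one metric tool is the classical fact that $\frac12\log(\vp/\psi)$ is $1$-Lipschitz when $\vp$ and $\psi$ are positive linear forms. The argument becomes shorter in three places.

First, opposite sides of \emph{every} quadrilateral in the triangulation are far apart. This follows by evaluating the four tangent forms of the quadrilateral on the one linear relation among its vertices. In \cite{Zh1}, fifteen cross ratios are computed, crossings of two types must be paired to get a divergent bound, and the unpaired ones are handled by surgery. None of this is needed here. Second, the tangent forms at the two ends of a lifted pants curve give a Lipschitz function that measures winding. It treats the ``looping'' and ``pants changing'' segments of \cite{Zh1} together, for any gluing, with no auxiliary arcs and no count of self-intersections. Third, we code a geodesic by its chain of crossing triples in the universal cover and sum a geometric series. This replaces the comparison of two codings and the binomial asymptotics of \cite{Zh1}.

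Section \ref{sec:prelim} collects the background, and Section \ref{sec:main} contains the proof. We use no result from \cite{Zh1}, \cite{Zh2} or \cite{MZ}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convex $\RP$ structures and tangent forms}\label{sec:convex}

A \emph{convex $\RP$ structure} $\M$ on $M$ identifies $M$ with $\Omega/\Gamma$, where $\Omega\subset\RP$ is properly convex and $\Gamma\subset SL(3,\R)$ acts freely and properly on $\Omega$. The boundary of $M$ is required to lift to line segments, and each nontrivial $g\in\Gamma$ to have eigenvalues $0<\lambda_g<\mu_g<\nu_g$. By Goldman's gluing theorem \cite[Sections 3 and 5]{Go}, a convex structure on a surface with boundary and its mirror copy can be glued to a convex structure on the double. This will reduce the proof to closed surfaces, so \emph{we assume in this section that $M$ is closed}, unless we say otherwise.

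The following facts are standard; see \cite{Be} and \cite[Section 3]{Go}. The domain $\Omega$ is open and strictly convex, with $C^1$ boundary. The attracting and repelling fixed points $g^+,g^-$ of a nontrivial $g\in\Gamma$ lie on $\partial\Omega$, and two such elements with a common fixed point in $\partial\Omega$ are powers of one element. For distinct $p,q\in\partial\Omega$, write $pq$ for the open chord joining them. Projecting $g^-g^+$ to $M$ identifies nontrivial conjugacy classes in $\Gamma$ with oriented closed geodesics, which we allow to be multiply covered.

Fix one of the two convex cones in $\R^3$ over $\overline\Omega$, and represent points of $\overline\Omega$ by vectors in it. The group $\Gamma$ preserves this cone, since its eigenvalues are positive. A \emph{tangent form} at $p\in\partial\Omega$ is a linear form $\vp_p$ that vanishes on the tangent line at $p$ and is positive on $\Omega$. It is unique up to a positive factor, and by strict convexity it is positive on $\overline\Omega\setminus\{p\}$. The tangent lines at $g^\pm$ are $g$-invariant, so evaluating at $g^\mp$ shows that
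\begin{equation}\label{eq:eigen}
\vp_{g^-}\circ g=\nu_g\,\vp_{g^-},\qquad \vp_{g^+}\circ g=\lambda_g\,\vp_{g^+}.
\end{equation}

\subsection{The Hilbert metric}

Two points of $\Omega$ on a chord $pq$ can be written as $x=p+\xi q$ and $x'=p+\xi' q$ with $0<\xi\le\xi'$. Their \emph{Hilbert distance} is $\Hd(x,x')=\frac12\log(\xi'/\xi)$. The distance between two sets is the infimum of the distances between their points. Chords are geodesics. The closed geodesic of $g$ has length $l(g)=\frac12\log(\nu_g/\lambda_g)$, and it minimizes length in its free homotopy class.

The next lemma is one half of the classical dual description of this metric.

\begin{lem}\label{lem:lip}
If $\vp,\psi$ are linear forms that are positive on $\Omega$, then $\frac12\log(\vp/\psi)$ is $1$-Lipschitz on $\Omega$. Consequently, for distinct $p,q,p',q'\in\partial\Omega$,
\begin{equation}\label{eq:chords}
\exp\big(2\,\Hd(pq,p'q')\big)\ \ge\ [p,q,p',q']:=\frac{\vp_p(q')}{\vp_p(q)}\cdot\frac{\vp_{p'}(q)}{\vp_{p'}(q')}.
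\end{equation}
\end{lem}

\begin{proof}
For $x,x'$ as above, both $\vp(x')/\vp(x)$ and $\psi(x')/\psi(x)$ lie in $[1,\xi'/\xi]$. This proves the first claim. For the second, note that $\vp_p/\vp_{p'}$ is bounded above on $pq$ by its value at $q$, and bounded below on $p'q'$ by its value at $q'$.
\end{proof}

The right side of \eqref{eq:chords} is a cross ratio of the kind studied by Labourie \cite{La} and used in \cite{MZ}.

\subsection{Goldman's parameters}\label{sec:goldman}

Realize the curves of $\Pc$ by closed geodesics. For each pair of pants, fix peripheral generators of its fundamental group whose holonomies $A,B,C$ satisfy $CBA=I$. We impose no orientation convention on this choice. Let $a,b,c$ be their repelling fixed points, and let $d,e,f$ be the points $Ba$, $Cb$, $Ac$. We recall the following from \cite[Section 4]{Go}; see also \cite[Section 1]{BK}.

The chords $ab$, $bc$, $ca$ project to three disjoint simple lines that spiral to the boundary of the pair of pants and cut its interior into two ideal triangles. In $\Omega$, the three triangles adjacent to $abc$ are $bcd$, $cae$ and $abf$. After scaling the vectors $d,e,f$, we have
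\begin{equation}\label{eq:relations}
d+a=b_1b+c_1c,\qquad e+b=c_2c+a_2a,\qquad f+c=a_3a+b_3b,
\end{equation}
with positive coefficients. Put $\tau_g=\mu_g+\nu_g$. The \emph{internal parameters} are $t=a_2b_3/a_3$ and the unique $s>0$ such that
\begin{equation}\label{eq:rho}
\begin{aligned}
\rho_1:=b_3c_2&=1+\tau_A\sqrt{\lambda_C\lambda_A/\lambda_B}\;s+(\lambda_C/\lambda_B)\,s^2,\\
\rho_2:=c_1a_3&=1+\tau_B\sqrt{\lambda_A\lambda_B/\lambda_C}\;s+(\lambda_A/\lambda_C)\,s^2,\\
\rho_3:=a_2b_1&=1+\tau_C\sqrt{\lambda_B\lambda_C/\lambda_A}\;s+(\lambda_B/\lambda_A)\,s^2.
\end{aligned}
\end{equation}
These quantities do not depend on the scaling of $a,b,c$. Following Zhang, we replace $t$ by
\[r:=t\rho_2=a_2b_3c_1.\]
The formulas show that $s$ and $r$ are unchanged when $A,B,C$ are permuted cyclically.

\subsection{Topological entropy}\label{sec:entropy}

Let $\htop(\M)$ be the topological entropy of the geodesic flow of the Hilbert metric. This flow is a transitive Anosov flow by Benoist \cite{Be}. By Bowen \cite{Bo}, $\htop(\M)$ is therefore the exponential growth rate, as $T\to\infty$, of the number of closed geodesics of length at most $T$. If $M$ has boundary, $\htop(\M)$ is the entropy of the flow on its non-wandering set, which consists of the geodesics with both endpoints in the limit set of $\Gamma$.

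\section{The main theorem and its proof}\label{sec:main}

\subsection{Statement of the theorem}

Here $M$ may have boundary, in which case $\Pc$ includes the boundary curves. We use the terminology of \cite{Zh1}.

\begin{definition}
An essential closed curve is \emph{typical} unless it is homotopic to a multiple of a curve of $\Pc$. We write $\mathcal L(\M)$ for the least length of a typical curve in $\M$. A sequence in $\Cmf(M)$ is a \emph{Goldman sequence} if the lengths of the curves of $\Pc$ stay in a compact subset of $(0,\infty)$ and, for each pair of pants, $(s,r)$ eventually leaves every compact subset of $(0,\infty)^2$.
\end{definition}

One may equally use $(s,t)$ in this definition, since $r/t=\rho_2>1$ is bounded whenever $s$ and the boundary lengths are bounded.

\begin{thm}[Zhang]\label{thm:main}
For every Goldman sequence $\{\M_j\}$ in $\Cmf(M)$,
\begin{enumerate}[(1)]
\item $\mathcal L(\M_j)\to\infty$;
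\item $\htop(\M_j)\to0$.
\end{enumerate}
\end{thm}

Let $N(\M)$ be the minimum, over all pairs of pants, of $\max\{|\log s|,|\log r|\}$. It tends to $\infty$ along a Goldman sequence, so Theorem \ref{thm:main} follows at once from the next result.

\begin{thm}\label{thm:quant}
For each $L_1>0$ there is a constant $\kappa$, depending only on $L_1$, with the following property. Suppose that the curves of $\Pc$ have lengths in $[L_0,L_1]$ for $\M\in\Cmf(M)$, where $L_0>0$, and that $K:=\frac1{10}N(\M)-\kappa$ is positive. Then
\begin{enumerate}[(1)]
\item $\mathcal L(\M)\ge K/2$;
\item $\displaystyle \htop(\M)\le\frac5K\log\Big(40+\frac{16K}{L_0}\Big)$.
\end{enumerate}
\end{thm}

In particular, Theorem \ref{thm:main} remains true if the topological type of the surface varies with $j$.

It suffices to prove Theorem \ref{thm:quant} for closed surfaces. Indeed, if $M$ has boundary, double it, and mark the new pairs of pants by reflection. This changes neither $N$ nor the lengths of the pants curves. Typical curves of $M$ remain typical, and enlarging $\Omega$ does not increase their lengths. The flow that defines $\htop(\M)$ is the restriction of the geodesic flow of the double to a compact invariant set, so doubling does not decrease the entropy. \emph{From now on $M$ is closed, and the curves of $\Pc$ have lengths in $[L_0,L_1]$.}

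\subsection{Coding of closed geodesics}\label{sec:coding}

Lift the ideal triangulations of Section \ref{sec:goldman} to $\Omega$. We call the sides of the triangles \emph{edges}, and the lifts of the curves of $\Pc$ \emph{axes}. Thus $\Omega$ is the disjoint union of the open triangles, the edges and the axes. Each vertex is an endpoint of exactly one axis. The stabilizer of an axis $\alpha$ is infinite cyclic; choose a generator $g_\alpha$.

The triangles that have a vertex at an endpoint of $\alpha$ form two \emph{fans}, one on each side of $\alpha$. A fan consists of triangles $vw_kw_{k+1}$, $k\in\Z$, where $v$ is an endpoint of $\alpha$, the points $w_k$ run monotonically along an arc of $\partial\Omega$ from $v$ to the other endpoint, and one of $g_\alpha^{\pm1}$ sends each $w_k$ to $w_{k+2}$. For example, the $\langle A\rangle$-translates of $acb$ and $abf$ form a fan with $v=a$. We call the edges $vw_k$ the \emph{spokes} of $\alpha$, and the edges $w_kw_{k+1}$ its \emph{rims}. As $k\to+\infty$, the spokes converge to $\alpha$.

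\begin{definition}
The two triangles adjacent to an edge $u$ form a quadrilateral. If $u^-$ and $u^+$ are opposite sides of it, then $X=(u^-,u,u^+)$ is a \emph{crossing triple}. We write $u^\pm(X)=u^\pm$, and we let $\alpha^\pm(X)$ be the axis that ends at the common vertex of $u$ and $u^\pm$. A crossing triple $Y$ \emph{follows} $X$, written $X\to Y$, if $\alpha^+(X)=\alpha^-(Y)$.
\end{definition}

We record two consequences of the definition.
\begin{enumerate}[(F1)]
\item If $X\to Y$, then $u^-(X)$ and $u^+(Y)$ are rims of the axis $\alpha^+(X)=\alpha^-(Y)$. Indeed, in the triangle with sides $u$ and $u^\mp$, the vertex opposite to $u^\mp$ is the common vertex of $u$ and $u^\pm$.
\item For each axis $\alpha$, the crossing triples $Y$ with $\alpha^-(Y)=\alpha$ form eight $\langle g_\alpha\rangle$-orbits. Indeed, $Y$ is determined by $(u^-,u)$, which is an ordered pair of consecutive spokes in one of the two fans.
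\end{enumerate}
By (F2), there are finitely many $\Gamma$-orbits of crossing triples. The action on them is free, since an element that fixes a crossing triple fixes four points in general position.

Let $\eta$ be a typical oriented closed geodesic. Represent it by $\gamma\in\Gamma$, and let $\tilde\eta$ be the chord from $\gamma^-$ to $\gamma^+$. Since $\eta$ is typical, $\gamma^\pm$ are not endpoints of axes. So $\tilde\eta$ is transverse to the edges and axes, and it enters and leaves each triangle that it meets through two different sides. A point where $\tilde\eta$ meets an edge $u$ is a \emph{crossing point} if $\tilde\eta$ enters and leaves the quadrilateral around $u$ through opposite sides $u^-$ and $u^+$, respectively. To such a point we attach the crossing triple $(u^-,u,u^+)$.

\begin{lem}\label{lem:coding}
The crossing points, in their order along $\tilde\eta$, form a sequence $(p_i)_{i\in\Z}$ with $\gamma p_i=p_{i+m}$ for some $m\ge1$. Their crossing triples satisfy $X_i\to X_{i+1}$.
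\end{lem}

\begin{proof}
We label each non-crossing point $x$ of $\tilde\eta$ by an axis. If $x$ is in an open triangle, take the axis ending at the common vertex of the two sides that $\tilde\eta$ crosses. If $x$ is on an edge, the two adjacent triangles give the same vertex, and we use the same label. If $x$ is on an axis $\alpha$, take $\alpha$. In this last case $\tilde\eta$ crosses all the spokes $vw_k$ with $k$ large in both fans of $\alpha$, at points that converge to $x$ from both sides. Hence a neighborhood of $x$ contains no crossing point and is labelled $\alpha$.

It follows that the crossing points do not accumulate in $\tilde\eta$, and that the label is locally constant on their complement. If there were no crossing point, the label would be constant. Then $\gamma$ would preserve an axis, and $\eta$ would not be typical. This proves the first claim. For the second, the label is $\alpha^+(X_i)$ just after $p_i$, and it is $\alpha^-(X_{i+1})$ just before $p_{i+1}$.
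\end{proof}

Open triangles contain no crossing points. So $\tilde\eta$ meets $u^-(X_i)$ in the segment $[p_{i-1},p_i]$, and $u^+(X_i)$ in $[p_i,p_{i+1}]$. For $X\to Y$, put $D(X,Y)=\Hd(u^-(X),u^+(Y))$. Then
\[\Hd\big(u^-(X_i),u^+(X_i)\big)\le\Hd(p_{i-1},p_{i+1}),\qquad D(X_i,X_{i+1})\le\Hd(p_{i-1},p_{i+2}).\]
Summing over a period, and writing $l(\eta)$ for the length of $\eta$, we get
\begin{equation}\label{eq:period}
\sum_{i=0}^{m-1}\Hd\big(u^-(X_i),u^+(X_i)\big)\le2\,l(\eta),\qquad \sum_{i=0}^{m-1}D(X_i,X_{i+1})\le3\,l(\eta).
\end{equation}

\subsection{The crossing estimate and proof of (1) of Theorem \ref{thm:quant}}

The next proposition supplies the constant $\kappa$. It is the only step that involves the internal parameters.

\begin{prop}\label{prop:crossing}
There is a constant $\kappa$, depending only on $L_1$, such that every crossing triple $(u^-,u,u^+)$ satisfies $\Hd(u^-,u^+)\ge\frac1{10}N(\M)-\kappa$.
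\end{prop}

\begin{proof}
We write $\lesssim$ and $\asymp$ for inequality and equality up to positive factors bounded in terms of $L_1$. Translating by $\Gamma$ and permuting $A,B,C$ cyclically, we may assume that $u=ab$ for one of the pairs of pants. The quadrilateral is then $afbc$. All eigenvalues of $A,B,C$ lie between $\exp(-2L_1)$ and $\exp(2L_1)$, so they are $\asymp1$. Scale $a$ and $b$ so that $a_3=b_3=1$. Then \eqref{eq:relations} becomes
\begin{equation}\label{eq:normal}
d+a=(\rho_3/t)\,b+\rho_2c,\qquad e+b=\rho_1c+ta,\qquad f+c=a+b.
\end{equation}
Put $y=\vp_c(b)/\vp_c(a)$ and $Q=\max\{s,1/s,y,1/y\}$. Applying $\vp_c$ to the first two relations gives $t<\rho_3y$ and $y<t$. Thus $y<r<\rho_2\rho_3y$. Since $\rho_2,\rho_3\lesssim Q^2$, we obtain
\[\exp N(\M)\le\max\{s,1/s,r,1/r\}\lesssim Q^5.\]
It is therefore enough to prove that $Q\lesssim\exp(2\,\Hd(u^-,u^+))$.

Define $\sigma>0$ by the vector equation $Ac=\sigma f$. We first show that $\sigma\asymp1/s$. The map $A$ acts on $\R^3/\R a$ with eigenvalues $\mu_A$ and $\nu_A$. In this quotient, \eqref{eq:normal} gives
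\[(A+\sigma)c=\sigma b,\qquad Ab=\rho_1Ac-Ae=\rho_1\sigma(b-c)-Ae.\]
Here $Ae$ is a multiple of $ACb=B^{-1}b$, hence of $b$. Computing the determinant of $A+\sigma$ in the basis $b,c$ gives $(\mu_A+\sigma)(\nu_A+\sigma)=\rho_1\sigma^2$, that is,
\[\rho_1=1+\tau_A\sigma^{-1}+\lambda_A^{-1}\sigma^{-2}.\]
The right side increases with $\sigma^{-1}$, so \eqref{eq:rho} forces $\sigma^{-1}=s\sqrt{\lambda_C\lambda_A/\lambda_B}\asymp s$.

Next we compare $f$ with $c$. We may take $\vp_f=\vp_c\circ A^{-1}$. By $CBA=I$ and \eqref{eq:eigen},
\[\sigma f=Ac=\lambda_C^{-1}B^{-1}c,\qquad \vp_f=\vp_c\circ A^{-1}=\nu_C\,\vp_c\circ B.\]
Now $A$ multiplies $a$ and $\vp_a$ by factors $\asymp1$, and $B$ does the same to $b$ and $\vp_b$. Hence
\begin{equation}\label{eq:compare}
\vp_a(f)\asymp s\,\vp_a(c),\quad \vp_b(f)\asymp s\,\vp_b(c),\quad \vp_f(a)\asymp\vp_c(a),\quad \vp_f(b)\asymp\vp_c(b).
\end{equation}

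Finally, apply the four tangent forms to $f+c=a+b$:
\begin{align*}
\vp_a(b)&=\vp_a(c)+\vp_a(f), & \vp_c(f)&=\vp_c(a)+\vp_c(b),\\
\vp_b(a)&=\vp_b(c)+\vp_b(f), & \vp_f(c)&=\vp_f(a)+\vp_f(b).
\end{align*}
Together with \eqref{eq:compare}, these give
\begin{align*}
[c,a,b,f]&=\frac{\vp_c(f)}{\vp_c(a)}\cdot\frac{\vp_b(a)}{\vp_b(f)}\asymp(1+y)\Big(1+\frac1s\Big),\\
[a,c,f,b]&=\frac{\vp_a(b)}{\vp_a(c)}\cdot\frac{\vp_f(c)}{\vp_f(b)}\asymp(1+s)\Big(1+\frac1y\Big).
\end{align*}
One of the two products on the right exceeds $Q$, so $Q\lesssim\exp(2\,\Hd(ac,bf))$ by \eqref{eq:chords}. Exchanging $a$ and $b$ preserves \eqref{eq:compare} and the four identities, and replaces $y$ by $1/y$. So the same bound holds for the other pair of opposite sides, $bc$ and $af$.
\end{proof}

The first two estimates in \eqref{eq:compare} are a coarse form of Bonahon and Kim's formulas \cite{BK} for the Fock--Goncharov shear coordinates in terms of $s$.

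\begin{proof}[Proof of (1) of Theorem \ref{thm:quant}]
By Proposition \ref{prop:crossing} and \eqref{eq:period}, every typical closed geodesic $\eta$ satisfies $2\,l(\eta)\ge mK\ge K$.
\end{proof}

\subsection{The winding estimate and proof of (2) of Theorem \ref{thm:quant}}

Zhang remarks in \cite{Zh1} that, on a hyperbolic surface, winding can be estimated by projecting to the axis. In general, Lemma \ref{lem:lip} provides a substitute for this projection.

\begin{lem}\label{lem:winding}
If $u,u'$ are rims of an axis $\alpha$ and $\delta>0$, then
\[\sum_{n\in\Z}\exp\big(-\delta\,\Hd(u,g_\alpha^nu')\big)\le5+\frac2{\delta L_0}.\]
\end{lem}

\begin{proof}
Write $g=g_\alpha$ and $l=l(g)\ge L_0$. Consider the function $H=\frac12\log(\vp_{g^-}/\vp_{g^+})$ on $\overline\Omega\setminus\{g^\pm\}$. It is $1$-Lipschitz on $\Omega$, and $H\circ g=H+l$ by \eqref{eq:eigen}. It maps $\alpha$ onto $\R$, so each level set lies on a line that crosses $\alpha$. Such a line meets each arc of $\partial\Omega\setminus\{g^\pm\}$ exactly once. Hence $H$ is monotone on each arc, and in a fan we have
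\[|H(w_{k+1})-H(w_k)|\le|H(w_{k+2})-H(w_k)|=l.\]
A ratio of positive linear forms is monotone along a segment, so $H$ varies by at most $l$ on each rim.

Choose $z$ with $H(u)\subset[z,z+l]$. Replacing $u'$ by a $\langle g\rangle$-translate does not change the sum, so we may assume that $H(u')\subset[z,z+2l]$. Then $\Hd(u,g^nu')\ge(|n|-2)\,l$ for all $n$. The sum is thus at most $5+2\sum_{k\ge1}\exp(-\delta kL_0)\le5+2/(\delta L_0)$.
\end{proof}

It remains to bound a Poincar\'e series by a geometric series, as is commonly done for free products (see for instance \cite{DOP}).

\begin{proof}[Proof of (2) of Theorem \ref{thm:quant}]
Put $\delta=\frac1K\log(40+16K/L_0)$, so that $1/\delta<K$. Give each step $X\to Y$ the weight
\[W(X,Y)=\exp\big(-\delta(K+D(X,Y))\big).\]
By (F1), (F2) and Lemma \ref{lem:winding}, every crossing triple $X$ satisfies
\begin{equation}\label{eq:step}
\sum_{Y:\,X\to Y}W(X,Y)\le8\exp(-\delta K)\Big(5+\frac2{\delta L_0}\Big)=\frac{40+16/(\delta L_0)}{40+16K/L_0}=:\theta<1.
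\end{equation}

Fix a finite set $\mathcal X$ of representatives for the $\Gamma$-orbits of crossing triples. For each typical oriented closed geodesic $\eta$, choose $\gamma$ in its conjugacy class so that the chain $X_0\to\dots\to X_m$ of Lemma \ref{lem:coding} starts in $\mathcal X$. This chain determines $\eta$, because $\gamma$ is the only element of $\Gamma$ that sends $X_0$ to $X_m$. Adding the two inequalities in \eqref{eq:period} and using Proposition \ref{prop:crossing}, we get
\[\exp\big(-5\delta\,l(\eta)\big)\le\prod_{i=0}^{m-1}W(X_i,X_{i+1}).\]
Sum over all chains that start in $\mathcal X$, applying \eqref{eq:step} to $X_m,X_{m-1},\dots,X_1$ in turn. This gives
\[\sum_{\eta\text{ typical}}\exp\big(-5\delta\,l(\eta)\big)\le|\mathcal X|\sum_{m\ge1}\theta^m<\infty.\]
So there are $O(\exp(5\delta T))$ typical closed geodesics of length at most $T$. The other closed geodesics are multiples of curves of $\Pc$, and $O(T)$ of them have length at most $T$. By Section \ref{sec:entropy}, $\htop(\M)\le5\delta$.
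\end{proof}

\end{document}
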